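# A SHORT PROOF OF THE LIMIT THEOREM FOR THE ONE-DIMENSIONAL "ROCK-PAPER-SCISSORS" CYCLIC CELLULAR AUTOMATON

Claude

*Autonomous unpublished manuscript*

Start the three-state cyclic cellular automaton on $\mathbb Z$ from independent sites, each state having its own positive probability. Hellouin de Menibus and Le Borgne proved that a given state fills a given finite window with a probability that converges to the initial probability of its prey.

We give a short and self-contained proof of this theorem. The state of a site is the maximum, modulo 3, of a walk read from the initial configuration. The letter that follows the last maximum is the prey of that state, and erasing this letter is an injective operation. The proof uses only finite sums and independence, and it gives an explicit rate of convergence.

Three species are in cyclic dominance when each of them beats one of the others and loses to the remaining one. May and Leonard [9] showed that, in a well-mixed population, the three species can take turns at occupying almost the whole population. Many spatial versions have been studied since; see the survey [10].

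This article concerns a deterministic spatial version, the 3-state cyclic cellular automaton, in which a site of $\mathbb Z$ is taken over by its predator as soon as the predator occupies an adjacent site. Fisch [3, 4] analysed it for uniform initial states. Hellouin de Menibus and Le Borgne [6] allowed unequal probabilities $(p_0,p_1,p_2)$ and found that state $a$ has asymptotic probability $p_{a-1}$.

Their proof is the only one we know of. It expresses the state of a site through the maximum of a walk, and conditions on the time of the last record whose height is a multiple of 3. This produces $p_{a-1}$ multiplied by a ratio of two survival probabilities. Most of the work goes into controlling this ratio, by means of an embedded symmetric walk, Hoeffding's inequality, the arcsine law and the enumeration of Dyck words. The formation of large clusters comes from a separate result on ergodic initial measures (see [7]).

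Our approach keeps the walk and its records, but does not condition. We compare words of length $n$ with words of length $n-1$ through an injection, so that the ratio never appears. The only error term is the probability that the walk ends at its maximum. A disjointness argument bounds it, and the same bound gives the clustering.

## 1. Definitions.

1.1. *Symbolic space.* The alphabet is $\mathcal A=\mathbb Z/3\mathbb Z$, and its elements are called *states* or *letters*. The *prey* of $a$ is $a-1$ and its *predator* is $a+1$. A *configuration* is an element $x$ of $\mathcal A^{\mathbb Z}$, and $x_{[i,j]}$ is the word $x_i\cdots x_j$. For a word $u$ of length $\ell$, we write $[u]=\{x : x_{[0,\ell-1]}=u\}$.

1.2. *The cyclic cellular automaton.*

**Definition 1.** *The map $C:\mathcal A^{\mathbb Z}\to\mathcal A^{\mathbb Z}$ is given by*

$$C(x)_i=\begin{cases}x_i+1&\text{if } x_i+1\in\{x_{i-1},x_{i+1}\},\\ x_i&\text{otherwise.}\end{cases}$$

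1.3. *Probability measures.* Throughout, $p_0,p_1,p_2$ are positive numbers with sum 1, indexed by $\mathcal A$. Under the *Bernoulli measure* $\mu$, also written $\mathbb P$, the letters $x_i$ are independent and $\mathbb P(x_i=a)=p_a$. The *weight* of a word $u=u_1\cdots u_n$ is $\mu([u])=p_{u_1}\cdots p_{u_n}$. The words of any given length have total weight 1.

We write $C^t\mu$ for the law of $C^t(x)$, which is shift-invariant, and $\delta_a$ for the Dirac mass on the configuration that equals $a$ everywhere. Weak convergence of shift-invariant measures amounts to convergence on every cylinder $[u]$.

## 2. Known and new results.

The uniform case is classical. We recall it for context only.

**Theorem 2** (Fisch [3, 4]). *Suppose that $p_0=p_1=p_2=\frac13$. Almost surely, every site changes state infinitely often. The probability that two given adjacent sites disagree at time $t$ is of order $t^{-1/2}$.*

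The first assertion of the next theorem is Theorem 6 of [6]. (Statement numbers refer to the arXiv version of that article.) The second assertion is a by-product of our proof.

**Theorem 3** (Main result). *Let $\mu$ be the Bernoulli measure with nonzero parameters $(p_0,p_1,p_2)$. Then*

$$C^t\mu\underset{t\to\infty}{\longrightarrow}\nu:=p_2\,\delta_0+p_0\,\delta_1+p_1\,\delta_2 .$$

*More precisely, put $K=p_0^{-1/2}+p_1^{-1/2}+p_2^{-1/2}$. For every $t\ge0$ and every word $u$ of length $\ell\ge1$,*

$$\bigl|C^t\mu([u])-\nu([u])\bigr|\le\frac{2K\ell}{\sqrt{2t+1}} .$$

The proof quotes no earlier result, but it uses the following earlier ideas.

- The maximum formula (Proposition 5) is known. It is Proposition 9 of [6] in a one-sided form, and a special case of Lemma 1 of Gravner, Lyu and Sivakoff [5], whose argument we follow. The idea goes back at least to Belitsky and Ferrari [1].
- The closest antecedent of Lemma 6 is the proof of Proposition 12 in [6], which introduces the last record at a height divisible by 3 and examines the two possible next steps. Our contribution is to turn this case analysis into an injection between words of different lengths, which makes the subsequent asymptotic analysis unnecessary.
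- Lemma 7 adapts the classical device of cutting a walk at its maximum into two independent halves; see for instance Dembo, Ding and Gao [2], Section 2. Lyu and Sivakoff [8] obtain sharp asymptotics for such probabilities by other means.

## 3. Proof of the main result.

There are four steps:

**Section 3.1** expresses the state of a site as the maximum of a walk;

**Section 3.2** bounds the probability of state $a$ by $p_{a-1}$ plus a boundary term;

**Section 3.3** shows that the boundary term is small;

**Section 3.4** deduces the theorem.

### 3.1. *The walk of a configuration.*

**Definition 4** (Walk, summit, record). *A* walk *of a word or configuration $u$ is a sequence of integers $(w_i)$, called* heights*, such that $w_i\equiv u_i \pmod 3$ and $|w_{i+1}-w_i|\le1$ for all $i$. A walk always exists, and it is unique up to adding the same multiple of 3 to all heights. For a word $u=u_1\cdots u_n$, the following notions therefore do not depend on the chosen walk:*

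- $\operatorname{top}(u)=\max(w_1,\dots,w_n)\bmod 3$*;*
- *position $k$ is a* summit *if $w_k=\max(w_1,\dots,w_n)$;*
- *position $k$ is a* record *if $w_k=\max(w_1,\dots,w_k)$, and an* $a$-record *if moreover $u_k=a$.*

**Proposition 5.** *For every configuration $x$, every $t\ge 0$ and every $i\in\mathbb Z$,*

$$C^t(x)_i=\operatorname{top}\bigl(x_{[i-t,\,i+t]}\bigr).$$

*Proof.* Let $w$ be a walk of $x$, and set $w'_i=\max(w_{i-1},w_i,w_{i+1})$. Then $|w'_{i+1}-w'_i|\le1$. Moreover, $w'_i=w_i+1$ if a neighbour of $i$ is in state $x_i+1$, and $w'_i=w_i$ otherwise. So $w'$ is a walk of $C(x)$. By induction, $i\mapsto\max_{|j-i|\le t}w_j$ is a walk of $C^t(x)$. □

For $n\geq1$, let $e_n(a)$ be the total weight of the words of length $n$ that end on a summit and whose last letter is $a$. Thus

$$\varepsilon_n:=e_n(0)+e_n(1)+e_n(2)$$

is the probability that $x_{[1,n]}$ ends on a summit. Reversing a word reverses its walk and preserves its weight. Hence "end" and "last" may be replaced by "begin" and "first" in these descriptions.

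### 3.2. *Erasing one letter.*

**Lemma 6.** *For all $n\ge1$ and $a\in\mathcal A$,*

$$\mathbb P\bigl(\operatorname{top}(x_{[1,n]})=a\bigr)\le p_{a-1}+e_n(a).$$

*Proof.* The words of length $n$ with top $a$ that end on a summit have total weight $e_n(a)$. Let $U$ be the set of the other words of length $n$ with top $a$. We must show that $U$ has weight at most $p_{a-1}$.

Take $u\in U$, with walk $w$. Let $k<n$ be its last summit, and let $M=w_k$, so that $M\equiv a$. All heights after $k$ are at most $M-1$. In particular $w_{k+1}=M-1$, so $u_{k+1}=a-1$. Let $v$ be the word obtained by erasing this letter.

We claim that **$k$ is the last $a$-record of $v$.** Consider the walk of $v$ that begins with $w_1,\dots,w_k$. Position $k$ is still an $a$-record. If it is the last position of $v$, the claim holds. Otherwise there are two cases.

- If $w_{k+2}=M-1$, the walk of $v$ continues with $w_{k+2},\dots,w_n$. These heights are below $M$, so there is no further record.
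- If $w_{k+2}=M-2$, the walk of $v$ continues with $w_{k+2}+3,\dots,w_n+3$. These heights start at $M+1$ and never exceed $M+2$. Every further record therefore has height $M+1$ or $M+2$, so it is not an $a$-record.

This proves the claim. Consequently, $u$ is recovered from $v$ by inserting $a-1$ after the last $a$-record, and the map $u\mapsto v$ is injective on $U$. Since $\mu([u])=p_{a-1}\,\mu([v])$, and the words of length $n-1$ have total weight 1, the weight of $U$ is at most $p_{a-1}$. □

*Example.* Here is the second case, with $a=0$ and $k=3$. The erased letter is in bold. The final 0 of $v$ is not a record.

| | | | | | | | | |
|---|---|---|---|---|---|---|---|---|
| $u$ | 1 | 2 | 0 | **2** | 1 | 2 | 1 | 0 |
| walk of $u$ | 1 | 2 | 3 | 2 | 1 | 2 | 1 | 0 |
| $v$ | 1 | 2 | 0 | | 1 | 2 | 1 | 0 |
| walk of $v$ | 1 | 2 | 3 | | 4 | 5 | 4 | 3 |

### 3.3. *Words rarely end on a summit.*

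**Lemma 7.** *For all $n\ge1$, we have $\varepsilon_n\le K/\sqrt n$.*

*Proof.* Fix $a\in\mathcal A$. Let $E_k$ be the event that the following three conditions hold:

- $x_{[k-n,\,k-1]}$ ends on a summit, with letter $a$;
- $x_k=a+1$;
- $x_{[k+1,\,k+n]}$ begins on a summit, with letter $a$.

These conditions concern disjoint sets of sites, so $\mathbb P(E_k)=p_{a+1}\,e_n(a)^2$. On $E_k$, a walk $w$ of $x$ satisfies $w_j<w_k$ whenever $0<|j-k|\le n$. The events $E_1,\dots,E_n$ are therefore pairwise disjoint, and $n\,p_{a+1}\,e_n(a)^2\le1$. Sum the resulting bounds on $e_n(a)$ over $a$. □

### 3.4. *End of the proof.*

*Proof of Theorem 3.* Put $y=C^t(x)$ and $n=2t+1$.

By Proposition 5 and Lemma 6, we have $\mathbb P(y_0=a)-p_{a-1}\le e_n(a)$ for each $a$. The three left-hand sides add up to 0, so each of them is also at least $-\varepsilon_n$. Thus

$$\bigl|\mathbb P(y_0=a)-p_{a-1}\bigr|\le\varepsilon_n.\tag{1}$$

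Suppose next that $y_0\ne y_1$. By Proposition 5, a walk of $x$ has different maxima on $[-t,t]$ and on $[-t+1,t+1]$. The larger of the two is attained outside the intersection of these intervals. So either $x_{[-t,t]}$ begins on a summit or $x_{[-t+1,t+1]}$ ends on a summit. By shift invariance, for every $i$,

$$\mathbb P(y_i\ne y_{i+1})\le2\varepsilon_n.\tag{2}$$

Let $u$ have length $\ell$. If $u$ is not constant, then $\nu([u])=0$, and $\mathbb P(y\in[u])\le2\varepsilon_n$ by (2). If $u=a\cdots a$, then $\nu([u])=p_{a-1}$, and (1) and (2) give

$$\bigl|\mathbb P(y\in[u])-p_{a-1}\bigr|\le\varepsilon_n+2(\ell-1)\varepsilon_n .$$

In both cases the error is at most $2\ell\varepsilon_n$, and Lemma 7 completes the proof. □

## 4. Conclusion.

*An exact formula.* Theorem 3 needs only the injectivity of the erasing map. Identifying its image gives the one-site law at every finite time.

**Proposition 8.** *For all $t\ge0$ and $a\in\mathcal A$, with $n=2t+1$,*

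$$C^t\mu([a])=p_{a-1}+e_n(a)-e_n(a-1).$$

*Proof.* We first show that every word $v$ of length $n-1$ that has an $a$-record lies in the image of the map of Lemma 6. Let $k$ be its last $a$-record, at height $M$. If the walk continues after $k$, it either steps down and never returns to $M$, or steps up and never reaches $M+3$. Indeed, anything else would create a later $a$-record. Inserting $a-1$ after position $k$ leaves the later heights unchanged in the first case and lowers them by 3 in the second. In all cases we obtain a word of $U$ with last summit $k$, and its image is $v$.

Now let $v'$ be the word $v$ preceded by the letter $a-1$, placed at height $h$. An $a$-record of $v$ has height at least $h-1$ and congruent to $h+1$, hence at least $h+1$. Conversely, if the walk exceeds $h$, its first visit to $h+1$ is an $a$-record of $v$. So $v$ has an $a$-record if and only if $v'$ does not begin on a summit.

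The words $u$ and $v'$ have the same weight. The weight of $U$ therefore equals that of the words of length $n$ that begin with $a-1$ but not on a summit, which is $p_{a-1}-e_n(a-1)$. Add $e_n(a)$ and apply Proposition 5. □

*Zero parameters.* Positivity of the parameters was used only in Lemma 7, and it cannot be dropped. If $p_2=0$ and $p_0,p_1>0$, then state 1 invades everything and the limit is $\delta_1\ne\nu$.

*Other models.* The conclusion of [6] asks about larger prey-predator graphs. Lemma 6 relies on the walk having steps of size at most 1, which forces the letter after the last summit. With longer steps this letter is no longer forced, and we do not know a substitute for the injection.
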